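# A short proof of Calegari's theorem on foliations with one-sided branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari proved that a taut foliation with one-sided branching of a closed atoroidal 3-manifold is transverse to a pair of genuine laminations that bind every leaf and have solid torus complementary regions. These blow down to a pseudo-Anosov flow that is regulating in the non-branching direction. We give a short proof. The main new observation is that a closed geodesic in one leaf determines an ideal point in every higher leaf, and that points coming from incommensurable group elements never collide.

## 1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold which is atoroidal, meaning that $G=\pi_1M$ contains no $\mathbb Z^2$. Let $\mathcal F$ be a co-oriented taut foliation of $M$. A *leaf* will mean a leaf of the lifted foliation of $\widetilde M$, and $L$ is the space of leaves. Write $\mu<\lambda$ if a positive transversal runs from $\mu$ to $\lambda$.

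We assume that $\mathcal F$ has *one-sided branching*: any two leaves have a common upper bound, but some two leaves are incomparable. Leaves carry Candel's hyperbolic metrics, and $\partial\lambda$ is the ideal circle of $\lambda$.

**Theorem** (Calegari [C2]).

1. *There is a circle $S$ with a $G$-action and equivariant monotone maps $\phi_\lambda:S\to\partial\lambda$, such that $\phi_\mu$ factors through $\phi_\lambda$ whenever $\mu<\lambda$. It is minimal with this property, being the inverse limit of the circles $\partial\lambda$.*
2. *The circle $S$ carries invariant laminations $\Lambda^\pm$. Their images in each leaf are transverse geodesic laminations that bind it, cutting it into compact finite-sided polygons. They give genuine laminations $\mathcal L^\pm$ of $M$, transverse to $\mathcal F$ and to each other. The complementary regions of $\mathcal L^\pm$ are solid tori, namely finite-sided ideal polygon bundles over the circle. The lamination $\mathcal L^+$ is leafwise geodesic, and $\mathcal L^-$ is obtained from the geodesics of $\Lambda^-$ by an arbitrarily small splitting.*
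3. *These laminations blow down to a pseudo-Anosov flow on $M$ transverse to $\mathcal F$. The flow is regulating in the positive direction: a lifted orbit that meets a leaf meets every higher leaf.*
4. *If $\mu<\lambda$ and $\varepsilon>0$, then the rays of $\mu$ in a dense set of directions eventually stay within $\varepsilon$ of $\lambda$.*

As in [C2], transversality and flows are topological.

### Previous work

The theorem extends results of Thurston on slitherings [T], and of Calegari [C1] and Fenley [F1] on $\mathbb R$-covered foliations. For general taut foliations, Calegari and Dunfield construct universal circles [CD], and Calegari constructs transverse very full laminations outside the Anosov case [C3]. These general results give neither binding nor a flow. Later work on one-sided branching [F2, CL] takes the flow from [C2], and I know of no simpler proof than the one given there.

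Word-hyperbolicity of $G$ and the homotopy-implies-isotopy corollary follow from part 2 by theorems of Gabai and Kazez, exactly as in [C2]. The separate results of [C2] on deformations of foliations are not treated here.

### What is new

The proof is new. I keep the outline of [C2], which follows a program of Thurston: take an inverse limit of circles, get one lamination from the collapsed arcs, and get the other from dual polygons. The arguments change as follows.

- To build $S$, [C2] proves one-sided uniform properness of leaves, reduces to minimal foliations, excludes branched slitherings, and applies harmonic measures to markers and their limits. Lemmas 1 and 2 replace all of this. A closed curve in a leaf is used in [C2] to make a short marker; here it is followed to infinite height.
- Complementary polygons are shown to be finite by an argument on a surface, without guts or interstitial annuli (Proposition 5).
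- The exclusion of "sticky" laminations, the most delicate step of [C2], becomes a short argument valid for any minimal invariant lamination with a gap (Proposition 6).
- One limit computation gives the dynamics of polygon stabilizers (Proposition 8). The second lamination then needs no facts about Baumslag–Solitar groups (Proposition 10).

Sections 2–5 are the core of the proof. Sections 6 and 7 supply the splitting and the blow-down, which [C2] treats as routine. Part 4, a main tool in [C2], is deduced last.

### Standard facts

We use the following; see [C4] for background. Two further tools, needed only for the flow, are stated in Section 7.

**(A)** (Novikov, Palmeira.) We have $\widetilde M\cong\mathbb R^3$, so $G$ is torsion-free. Leaves are properly embedded planes, and $L$ is a simply connected, possibly non-Hausdorff 1-manifold. Tautness gives:

$$\text{for all }\mu,\lambda\in L\text{ there is }g\in G\text{ with }g\mu>\lambda.\tag{T}$$

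**(B)** ([C5], [Ca].) A co-oriented taut $C^0$ foliation of a closed, oriented, aspherical, atoroidal 3-manifold can be given smooth leaves with continuously varying hyperbolic metrics.

Thus the leaves in a small open interval $I\subset L$ form a product $\mathbb H^2\times I$, isometrically on each leaf. Leafwise distances $d_\lambda$ and visual angles vary continuously, and the circles $\partial\lambda$ form a bundle $E\to L$. Since $M$ is compact, there is $\kappa>0$ such that any nontrivial element fixing a leaf acts on it hyperbolically, with translation length at least $\kappa$.

**(C)** (Rosenberg, Gabai; see [KR, Corollary 8.14].) A closed 3-manifold with a $C^0$ foliation by planes is the 3-torus. Hence some nontrivial element of $G$ fixes a leaf.

One-sided branching has three immediate consequences.

- Each set $[\mu,\infty)=\{\lambda\ge\mu\}$ is a ray.
- Incomparable leaves $\mu,\nu$ lie weakly below distinct leaves $\mu',\nu'$ with $(\mu',\infty)=(\nu',\infty)$. To see this, intersect their rays.
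- There are three pairwise incomparable leaves. Use (T) to move an incomparable pair below one of its members.

## 2. The universal circle

A *thread starting at $\mu$* is a pair $(g,\mu)$ with $1\ne g\in G$, $g\mu=\mu$, and $g\lambda\ge\lambda$ for arbitrarily high $\lambda$. If $g\neq1$ fixes $\mu$, then $(g,\mu)$ or $(g^{-1},\mu)$ is a thread. So threads exist by (C). Threads $(g,\mu)$ and $(h,\nu)$ have the same *type* if $g^a=h^b$ for some $a,b>0$.

**Lemma 1.** *A thread $(g,\mu)$ determines, equivariantly, a continuous section $s:[\mu,\infty)\to E$. If $g\lambda=\lambda$, then $s(\lambda)$ is an end of the axis of $g$. Sections of different types never meet.*

*Proof.* Take an arbitrarily long interval $I=[\mu,\lambda^*]$ with $g^{-1}I\subset I$, and a transversal $\tau:I\to\widetilde M$ with $\tau(\lambda)\in\lambda$. For $n\ge0$ put
$$p_n(\lambda)=g^n\tau(g^{-n}\lambda)\in\lambda,\qquad\text{so that}\quad p_{n+k}(\lambda)=g^np_k(g^{-n}\lambda).$$
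We claim that these sequences are quasigeodesics, uniformly in $\lambda\in I$. Their steps are bounded because $I$ is compact. Also
$$d_\lambda(p_n,p_{n+k})\ge d_{\widetilde M}\big(\tau(I),g^k\tau(I)\big)\longrightarrow\infty\quad\text{as }k\to\infty.\tag{1}$$

Fix a large $K$. Let $U\subset I$ be the open set of leaves $\nu$ with $d_\nu(p_0,p_k)>\kappa k/2$ for $1\le k\le K$. It contains every leaf of $I$ fixed by $g$. By the local-to-global principle for quasigeodesics, $(p_n(\lambda))$ is a uniform quasigeodesic along any stretch of indices with $g^{-n}\lambda\in U$.

The sequence $g^{-n}\lambda$ is monotone, and it moves a definite amount whenever it is outside $U$. So it has boundedly many terms outside $U$. Hence $(p_n(\lambda))$ is a concatenation of boundedly many uniform quasigeodesics. In $\mathbb H^2$, two quasigeodesics concatenate to a quasigeodesic, with constants controlled by how long the second doubles back along the first. By (1), this doubling back is bounded. The claim follows.

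Let $s(\lambda)=\lim p_n(\lambda)$. The convergence is uniform on $I$, so $s$ is continuous. Changing $\tau$ moves the points a bounded leafwise distance, so $s$ does not depend on the choices. In a fixed leaf, $(p_n)$ is an orbit of $g$.

Fix $p\in\widetilde M$. A ray to $s(\lambda)$ is at finite Hausdorff distance in $\widetilde M$ from $\{g^np\}_{n\ge0}$. If $s$ meets the section of $(h,\nu)$, it follows that $g^{-n}h^{m_n}$ takes finitely many values, for some $m_n\to\infty$. A repeated value gives $g^a=h^b$ with $a,b>0$. ∎

We also call these sections threads.

**Lemma 2.** *Every open arc of every circle $\partial\lambda$ meets threads of two different types that start strictly below $\lambda$.*

*Proof.* Suppose there are $k\geq2$ threads of distinct types. They are all defined on some ray $(\lambda_0,\infty)$, and by (T) the translates of this ray cover $L$. By compactness of $M$, there is $\theta>0$ such that every point of $\widetilde M$ sees $k$ threads of distinct types, starting below its leaf, at mutual angles at least $\theta$. Given an open arc $A\subset\partial\lambda$, choose a point of $\lambda$ from which the complement of $A$ subtends an angle less than $\theta$. Then $A$ meets $k-1$ of the threads seen from that point.

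It remains to show that there are three types. Suppose there are at most two, and fix a thread $(g,\mu)$. A subgroup $G'$ of index at most two preserves its type. By (T), the orbit $G'\mu$ contains arbitrarily high leaves. Each of these above $\mu$ is fixed by a power of $g$, and hence by $g$.

So $(g^{-1},\mu)$ is a thread too, and the two types are those of $g$ and $g^{-1}$. Every thread defined at $\mu$ then passes through an end of the axis of $g$. But the first paragraph, with $k=2$, shows that threads are dense in $\partial\mu$. This is a contradiction. ∎

**Proposition 3.** *Part 1 of the theorem holds, and $(a,\lambda)\mapsto\phi_\lambda(a)$ is continuous. Moreover:*

$$\text{if }\mu,\nu\text{ are incomparable, then }S\text{ is the union of a fibre of }\phi_\mu\text{ and a fibre of }\phi_\nu.\tag{2}$$

*Proof.* Two threads that differ at $\mu$ differ at every $\lambda>\mu$. For threads of different types this is Lemma 1. Two threads of the same type are separated at $\mu$, on both sides, by threads of other types, and they can never meet those.

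So $s(\lambda)\mapsto s(\mu)$ is well defined on the threads defined at $\mu$. By continuity it weakly preserves cyclic order, and by Lemma 2 it has dense image. It therefore extends uniquely to a monotone map $\partial\lambda\to\partial\mu$. By uniqueness these maps are equivariant and compatible with composition. Their inverse limit $S$ is a circle, and $G$ acts on it preserving orientation.

Each thread defines a point of $S$. Given $(a,\mu)$, enclose $\phi_\mu(a)$ in a short arc between two threads starting below $\mu$. For $(a',\mu')$ near $(a,\mu)$, the point $\phi_{\mu'}(a')$ lies between the same threads. This proves continuity.

Fibres grow as the leaf descends, so for (2) we may assume $(\mu,\infty)=(\nu,\infty)$. Take leaves $\lambda_n$ descending to both, and points $p_n,q_n\in\lambda_n$ converging to points of $\mu$ and $\nu$ respectively. Then $d_{\lambda_n}(p_n,q_n)\to\infty$, since $\mu\neq\nu$. Along a subsequence, the direction from $p_n$ to $q_n$ converges to some $\xi\in\partial\mu$, and the direction from $q_n$ to $p_n$ converges to some $\eta\in\partial\nu$.

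For $a\in S$, consider the triangle with vertices $p_n,q_n,\phi_{\lambda_n}(a)$. The smaller of its angles at $p_n$ and $q_n$ tends to $0$. Hence $\phi_\mu(a)=\xi$ or $\phi_\nu(a)=\eta$. ∎

## 3. Invariant laminations

Call a finite set $V\subset S$ *visible* in $\lambda$ if $\phi_\lambda$ is injective on $V$. The set $J(V)$ of such leaves is nonempty, open and upward closed. If $|V|\ge3$, then (2) shows that $J(V)$ is totally ordered, so it is a line.

Let $\mathcal T$ be the space of tuples $(a,b,x,\lambda)$, where $a,b,x$ are distinct and form a visible triple in $\lambda$. Taking the centre of the ideal triangle gives an equivariant map $\mathcal T\to\widetilde M$. This map is proper, because $S$ is compact and visual angles are continuous. So $G$ acts freely, properly discontinuously and cocompactly on $\mathcal T$. This has two consequences.

- The pointwise stabilizer of a triple acts freely and properly discontinuously on its line $J$, so it is trivial or infinite cyclic. All triples fixed pointwise by a given $g\ne1$ have the same $J$. Indeed, for any high $\lambda$ it is the union of the intervals between $g^n\lambda$ and $g^{n+1}\lambda$, $n\in\mathbb Z$.
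- A locally finite invariant family of nonempty closed subsets of $\mathcal T$ has finitely many orbits, and each member is compact modulo its stabilizer.

Identify $S$ with the boundary of the open unit disc $D$, and draw pairs of distinct points as straight *chords*. An *invariant lamination* is a nonempty, closed, $G$-invariant set of chords, no two of which cross. Its *gaps* are the closures of its complementary regions. The *vertices* of a gap are its points on $S$.

Every chord has a translate in a fixed compact set of chords, because $\mathcal T/G$ is compact. So by Zorn's lemma every invariant lamination contains a minimal one.

For an oriented open arc $(a,b)\subset S$, let
$$W(a,b)=\{(x,\lambda):x\in(a,b),\ \lambda\in J(a,b,x)\}.$$
This is a plane, fibred by lines over $(a,b)$, and we regard it as a closed subset of $\mathcal T$. Let $H(a,b)$ be the subgroup fixing $a$ and $b$.

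**Lemma 4.** *The surface $W(a,b)/H(a,b)$ is noncompact. Consequently no chord has a locally finite orbit.*

*Proof.* The surface is oriented and foliated, and its fundamental group is $H(a,b)$. If compact it would be a torus, contrary to atoroidality. If the orbit of the chord $ab$ were locally finite, the translates of $W(a,b)$ would be locally finite in $\mathcal T$, and the surface would be compact. ∎

**Proposition 5.** *An invariant lamination has finitely many orbits of gaps. Each gap $P$ has finitely many vertices, and the group fixing all of them is infinite cyclic.*

*Proof.* Let $ab$ be a side of $P$, with the other vertices in $(a,b)$. Let $Y\subset W=W(a,b)$ be the union of the lines over those vertices.

As the gap and the side vary, the closed sets $Y$ are locally finite in $\mathcal T$. Indeed, nearby triangles overlap and so lie in the same gap, and a gap has finitely many sides longer than a given length. So there are finitely many orbits of pairs (gap, side), and $Y/H$ is compact, where $H=H(a,b)$. In particular $H\ne1$.

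Choose a compact connected subsurface $\Sigma_0\subset W/H$ whose interior contains $Y/H$ and an essential loop. By Lemma 4, the closure of its complement has a noncompact component $\Sigma_1$. A boundary circle of $\Sigma_1$ is essential, since a disc can contain neither $\Sigma_0$ nor $\Sigma_1$. So a lift of $\Sigma_1$ is preserved by some nontrivial $h\in H$.

This lift misses $Y$. It therefore lies over an interval $(x,y)$ between consecutive vertices of $P$, and $h$ fixes $x$ and $y$. If both were in $(a,b)$, the strip over $[x,y]$ would be a compact annulus modulo $h$, and $\Sigma_1$ would be compact. So, say, $x=a$.

Then $H$ fixes $a$, $b$ and the vertex $y$ next to $a$. Hence $H\cong\mathbb Z$, and $W/H$ is an open annulus whose core is the image of the line over $y$. Taking $\Sigma_1$ on the other side of this core shows that there is also a vertex next to $b$.

Thus every side has an adjacent side at each end, and adjacent sides have the same group $H$. Suppose the chain of successive sides were infinite. Two of its sides lie in the same orbit of pairs, so some $k\in G$ shifts the chain. Then $k$ normalizes $H$, and $\langle H,k^2\rangle\cong\mathbb Z^2$, a contradiction. So the chain closes up. ∎

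All triples of vertices of $P$ are visible on the same line $J(P)$. Let $\alpha_P$ be the generator of the group fixing the vertices that moves $J(P)$ upward.

**Proposition 6.** *Let $\Lambda$ be a minimal invariant lamination that has a gap. Then no chord is isolated, and at most two chords end at any point. Hence each side of a gap is a limit of chords with both ends in the open arc behind that side.*

*Proof.* If one chord were isolated, all would be, contradicting Lemma 4.

Suppose three chords share an endpoint. Then all chords near the middle one share it too. By minimality, every chord $\ell$ has an endpoint $\sigma(\ell)$ shared by all nearby chords. It is unique because $\ell$ is not isolated, and so $\sigma$ is locally constant.

Call a vertex $v$ of a gap *marked* if both sides at $v$ have $\sigma=v$. Adjacent vertices cannot both be marked, so a gap $P$ has two unmarked vertices $b,c$. By Lemma 4, distinct translates $g_n(bc)$ converge to some chord $m$. We may assume the gaps $g_nP$ are distinct. They cannot overlap, so their vertices gather into two clusters converging to the ends of $m$.

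The two sides joining the clusters converge to $m$. So $m\in\Lambda$, and for large $n$ both sides have $\sigma=\sigma(m)$. One cluster is therefore a single marked vertex. But each cluster contains $g_nb$ or $g_nc$, a contradiction. ∎

Write $\ell_\mu$ and $P_\mu$ for the geodesic and the ideal polygon in $\mu$ given by a visible chord or gap. The visible chords of $\Lambda$ give a geodesic lamination $\Lambda_\mu$, which is nonempty by (T). As for any monotone map, every gap of the image is the image of a gap; one sees this by approximating $\phi_\mu$ by homeomorphisms. So the gaps of $\Lambda_\mu$ are the finite ideal polygons $P_\mu$ with $\mu\in J(P)$.

## 4. The first lamination

Any two fibres of the maps $\phi_\mu$ are nested, are disjoint, or together cover $S$. This is clear for comparable leaves, and it follows from (2) otherwise. So the chords joining the ends of nondegenerate fibres do not cross. Such fibres exist by (2). Let $\Lambda^+$ be a minimal invariant lamination in the closure of these chords.

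A chord of $\Lambda^+$ cannot cross the chord of a fibre. Hence:

$$\text{an endpoint of a chord of }\Lambda^+\text{ visible in }\mu\text{ is not interior to a fibre of }\phi_\mu.\tag{3}$$

The lamination $\Lambda^+$ has a gap. Otherwise its chords foliate $D$. They are then ordered like an open interval, and shrink to points $e_\pm\in S$ at its two ends. The set $\{e_+,e_-\}$ is invariant, so $e_+=e_-=e$ by Lemma 4. Thus $\Lambda^+$ consists of all chords from $e$. Every nondegenerate fibre then ends at $e$, so each $\phi_\mu$ has at most one. For three pairwise incomparable leaves, (2) makes the complements of these fibres three disjoint open arcs ending at $e$. This is impossible.

So Proposition 6 applies to $\Lambda^+$.

**Lemma 7.** *Let $\ell\in\Lambda^+$ be visible in $\mu$.*

(a) *$J(\ell)$ is a line. Only finitely many visible chords of $\Lambda^+$ have geodesics sharing an end with $\ell_\mu$.*

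(b) *No nontrivial element fixes both $\ell$ and $\mu$. If $\ell$ is a side of a gap $P$, then $J(\ell)=J(P)$.*

(c) *Each endpoint of $\ell$ is an entire fibre of $\phi_\mu$.*

(d) *For some leaf $\nu$, some chord of $\Lambda^+$ is invisible in $\nu$ but is a limit of chords of $\Lambda^+$ visible in $\nu$.*

*Proof.* (a) If $\ell$ were visible in two incomparable leaves, one of its endpoints would lie in just one of the two fibres in (2). It would be interior to that fibre, contrary to (3). The second statement follows from (3) and Proposition 6.

(b) If $g\neq 1$ fixes both, then $\ell_\mu$ is its axis. By (a), and since $\ell$ is not isolated, the axis is a limit of geodesics of $\Lambda^+_\mu$ that share no end with it. Such a geodesic, once close enough to the axis, crosses its own $g$-translate. This is impossible.

If $J(P)$ were a proper subinterval of $J(\ell)$, then $\alpha_P$ would fix both $\ell$ and the lower endpoint of that subinterval.

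(c) Let $a$ be an endpoint of $\ell$. On each side, $\ell$ is either a limit of chords or a side of a gap. In the second case the other side of that gap at $a$ is visible by (b), and is a limit of chords behind it. By Proposition 6, endpoints of visible chords therefore accumulate at $a$ from both directions. Now apply (3).

(d) Take incomparable leaves $\nu,\nu'$. By (a), a chord visible in $\nu'$ is invisible in $\nu$. Follow a segment in $D$ from a chord visible in $\nu$ to such a chord. Let $m$ be the first chord met that is invisible in $\nu$. By (b), the segment does not reach $m$ across a gap. So $m$ is a limit of visible chords. ∎

**Proposition 8.** *Let $P$ be a gap of $\Lambda^+$, and let $A$ be the open arc behind a side $\ell$. Then $\alpha=\alpha_P$ has exactly one fixed point in $A$, and it attracts all of $A$.*

*Proof.* We first show that no closed arc $B\subset A$ bounded by a chord of $\Lambda^+$ satisfies $\alpha B\supseteq B$.

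Suppose one does. Let $\mathcal I$ be the set of chords of $\Lambda^+$ with one end in each component of $\overline{A\setminus B}$. It is compact and linearly ordered, and $\alpha$ maps it into itself preserving order. All its chords are visible in some high leaf $\lambda\in J(P)$. Since $\alpha^n\mathcal I\subset\mathcal I$, they are visible in every $\alpha^{-n}\lambda$. So they are visible throughout $J(P)$.

By Proposition 6, $\mathcal I$ has nonempty interior in $\Lambda^+$. By minimality, this interior contains a translate of the chord in Lemma 7(d). The corresponding leaf is not in $J(P)$. So some chord $k$ in the interior of $\mathcal I$ is visible in a leaf outside $J(P)$. As $J(k)$ is a line, the leaves $\alpha^{-n}\lambda$ converge to a leaf $\nu\in J(k)$. We have $\alpha k\neq k$, since otherwise $\alpha$ would fix $\nu$, contrary to Lemma 7(b).

Every $k'\in\Lambda^+$ near $k$ is visible in $\nu$. Since $\alpha k\ne k$, the forward orbits of $k$ and $k'$ in $\mathcal I$ are monotone and interlaced, so they have the same limit. Therefore
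$$d_\nu(k_\nu,k'_\nu)=\lim_n d\big(k_{\alpha^{-n}\lambda},\,k'_{\alpha^{-n}\lambda}\big)=\lim_n d_\lambda\big((\alpha^nk)_\lambda,\,(\alpha^nk')_\lambda\big)=0.$$
So $k'_\nu$ shares an end with $k_\nu$ for infinitely many $k'$. This contradicts Lemma 7(a).

Now let $B\subset A$ be bounded by a chord of $\Lambda^+$ very close to $\ell$. Then $B$ and $\alpha B$ are nested, so $\alpha B\subsetneq B$. By the first step, no $\alpha$-invariant chord of $\Lambda^+$ has both ends in $A$. Hence $\bigcap_n\alpha^nB$ is a point. The chords bounding $\alpha^{-n}B$ converge to an invariant chord, which therefore ends at an endpoint of $\ell$. By Proposition 6 that chord is $\ell$. Thus $\bigcup_n\alpha^{-n}B=A$. ∎

## 5. The second lamination

For a gap $P$ of $\Lambda^+$, let $P^*$ be the polygon spanned by the attracting fixed points of $\alpha_P$. Its vertices alternate with those of $P$. Choose three vertices of $P$, and let $c_P(\lambda)$ be the centre of their triangle in $\lambda\in J(P)$.

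**Lemma 9.** *For distinct gaps $P,Q$ of $\Lambda^+$, the distance $d_\lambda(c_P(\lambda),c_Q(\lambda))$ is unbounded as $\lambda$ ascends. If $J(P)=J(Q)$, it is also unbounded as $\lambda$ descends this line.*

*Proof.* The vertices of $Q$ lie in one open arc behind a side of $P$. This arc contains only one periodic point of $\alpha=\alpha_P$, so the gaps $\alpha^{-n}Q$ are distinct. Fix a high leaf $\lambda_0$. The points $\alpha^{-n}c_Q(\alpha^n\lambda_0)$ are centres of disjoint discs of a fixed radius in $\lambda_0$, so they leave every compact set. Meanwhile $\alpha^{-n}c_P(\alpha^n\lambda_0)=c_P(\lambda_0)$. ∎

**Proposition 10.** *The closure $\Lambda^-$ of the set of sides of the polygons $P^*$ is a minimal invariant lamination. It shares no endpoint with $\Lambda^+$, and its gaps are exactly the polygons $P^*$.*

*Proof. No crossings.* Let $P\ne Q$. Suppose a side or diagonal $m$ of $P^*$ crosses a side or diagonal $m'$ of $Q^*$. In high leaves $\lambda$, their geodesics cross at a point $x(\lambda)$.

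The ends of $m$ are repelling for $\alpha_P^{-1}$. So the chords $\alpha_P^{-n}m'$, $n\ge0$, lie in a compact set of chords crossing $m$. For $\lambda_0$ high and $\lambda\in[\lambda_0,\alpha_P\lambda_0]$, their geodesics cross $m_\lambda$ within a bounded distance of $c_P(\lambda)$. Applying $\alpha_P^n$ shows that $x(\lambda)$ stays a bounded distance from $c_P(\lambda)$ as $\lambda$ ascends. By symmetry it also stays a bounded distance from $c_Q(\lambda)$, contradicting Lemma 9.

So $\Lambda^-$ is an invariant lamination that misses the interior of every $P^*$.

*Minimality.* Let $\Lambda'\subset\Lambda^-$ be minimal. Each $P^*$ lies in a gap $R$ of $\Lambda'$. By Proposition 5, $R$ has finitely many vertices, so $\alpha_P$ fixes them all. If $R\neq P^*$, some side of $R$ joins a vertex of $P$ to an adjacent vertex of $P^*$. Then $\alpha_P$ has no fixed point in the open arc behind that side. A chord with both ends in this arc, and close to the side, crosses its own $\alpha_P$-image. This contradicts Proposition 6. So $R=P^*$ for every $P$, and $\Lambda'=\Lambda^-$.

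*No common endpoints.* Suppose chords of $\Lambda^+$ and $\Lambda^-$ share an endpoint. Their geodesics in a high leaf are asymptotic. Take points going out the common end, translate them into a compact set, and pass to a limit. This gives $\ell\in\Lambda^+$ and $m\in\Lambda^-$ with $\ell_\mu=m_\mu$ in some leaf $\mu$. By Lemma 7(c), $\ell=m$. Minimality then gives $\Lambda^+=\Lambda^-$, although the sides of $P$ and $P^*$ cross.

*Gaps.* Let $R$ be a gap of $\Lambda^-$ and $v$ a vertex. Since $v$ is not an endpoint of $\Lambda^+$, whose gaps are finite polygons, arbitrarily short chords of $\Lambda^+$ cut it off. Among the chords of $\Lambda^+$ separating $v$ from the other vertices of $R$, there is a farthest one from $v$. It is a side of a gap $P$, and $\alpha_R$ fixes it. So $\alpha_R$ is a power of $\alpha_P$. The vertices of $R$ are thus fixed by $\alpha_P$, and none is a vertex of $P$. Hence $R=P^*$. ∎

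By Lemma 7(c), a chord $m\in\Lambda^-$ crosses a visible chord $\ell\in\Lambda^+$ exactly when $m$ is visible and $m_\mu$ crosses $\ell_\mu$. For the same reason, $\Lambda^+_\mu$ and $\Lambda^-_\mu$ share no endpoint. Each complementary region of their union is the intersection of two finite ideal polygons with no common vertex. It is therefore a compact finite-sided polygon. So the two laminations bind every leaf.

## 6. The laminations in $M$

Let
$$X^\pm=\{(\ell,p):\ell\in\Lambda^\pm,\ p\in\ell_\mu\text{ for some }\mu\in J(\ell)\}.$$
Locally this is a product of an open subset of $\Lambda^\pm$, an interval of $L$, and a geodesic. So it is an abstract surface lamination. The surface belonging to $\ell$ is a line bundle over the simply connected space $J(\ell)$, hence a plane. The projections $X^\pm\to\widetilde M$ are continuous, proper and equivariant.

By Lemma 7(c), $X^+$ embeds. Let $\mathcal L^+$ be its image in $M$. The complementary regions upstairs are the products $\bigcup_{\mu\in J(P)}P_\mu\cong P\times\mathbb R$. The stabilizer of $P$ is a torsion-free finite extension of $\langle\alpha_P\rangle$, so it is infinite cyclic. The quotient is an ideal polygon bundle over the circle.

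Distinct chords of $\Lambda^-$ may give the same geodesic in a leaf. We separate them by an explicit formula. For $m\in\Lambda^-$ crossing an oriented chord $\ell\in\Lambda^+$, let $y(\ell,m)\in(-1,1)$ be the position of the crossing point in $D$, with $\ell$ parametrized affinely by $[-1,1]$. Choose a compactly supported Lipschitz function $\rho\ge0$ on $\widetilde M$ with $\sum_g\rho(gp)>0$ for all $p$. Slide the point $p=\ell_\mu\cap m_\mu$ along $\ell_\mu$ by the signed distance
$$\eta\sum_{g\in G}\rho(gp)\,y(g\ell,gm),$$
where $\eta>0$ is small. This rule is continuous, equivariant, and independent of the orientation of $\ell$.

Suppose $m$ precedes $m'$ along $\ell$. Their crossing points $p,p'$ occur weakly in that order along $\ell_\mu$. After sliding, their signed distance is at least
$$(1-C\eta)\,d_\mu(p,p')+\eta\sum_g\rho(gp)\big(y(g\ell,gm')-y(g\ell,gm)\big),$$
where $C$ depends only on $\rho$. This is positive when $\eta<1/C$.

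The rest of $m_\mu$ consists of compact segments crossing gaps of $\Lambda^+_\mu$. Map each affinely to the geodesic segment joining its displaced endpoints. This defines a proper equivariant map $f:X^-\to\widetilde M$ that moves points by $O(\eta)$ within their leaves. It is continuous because crossings persist under small changes of $m$ and $\mu$.

In each $P_\mu$, the new segments have distinct endpoints, in the same cyclic order as the corresponding disjoint segments in $P\subset D$. So $f$ is injective. Its image covers a lamination $\mathcal L^-$ transverse to $\mathcal F$ and $\mathcal L^+$. It cuts each $P_\mu$ in the same pattern in which $\Lambda^-$ cuts $P$.

This pattern describes the complementary region belonging to $P^*$. It consists of a prism $(P\cap P^*)\times J(P)$ and one further piece for each vertex $z$ of $P^*$. That piece lies beyond $P$, between the two sides of $P^*$ at $z$. It is made of segments and quadrilaterals running from one side to the other, so it is a half-plane times an interval. Modulo the stabilizer we get a polygon bundle over the circle with cusps $S^1\times[0,\infty)\times[0,1]$ attached along alternate faces. This is again an ideal polygon bundle.

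Ideal polygon bundles with at least three sides are irreducible, have incompressible and end-incompressible boundary, and are not interval bundles. Also, the surfaces of $\mathcal L^\pm$ lift to planes. Hence $\mathcal L^\pm$ are genuine, and part 2 is proved. ∎

## 7. The flow

A *pseudo-Anosov flow* is a continuous flow without fixed points that preserves two transverse foliations, called stable and unstable. They are singular along finitely many closed orbits, with at least three prongs. Distinct orbits in a stable leaf are forward asymptotic after reparametrization, and separate within that leaf in backward time. The reverse holds in unstable leaves.

We use two standard two-dimensional constructions.

**(D)** (Blowing down; [CB, Chapter 6], [BBM, §2].) Suppose two laminations of the circle have no isolated chords and no common endpoint, and at most two chords end at any point. Suppose their gaps are finite polygons that come in pairs with alternating vertices. Let $Z$ be the space of crossing pairs $(\ell,m)$. Identify two pairs when, in each coordinate, the chords are equal or are sides of one gap. Then the quotient map is proper and the quotient $\mathcal O$ is a plane. The laminations become transverse singular foliations $\mathcal O^\pm$, with one $n$-prong singularity for each pair of $n$-gons.

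**(E)** (Douady–Earle [DE].) Every homeomorphism of $\partial\mathbb H^2$ extends to a homeomorphism of $\mathbb H^2$. The extension commutes with isometries and depends continuously on the boundary map.

### Construction

Apply (D) to $\Lambda^\pm$. For $o=[\ell,m]\in\mathcal O$ put $J(o)=J(\ell)$. This is a well-defined line by Lemma 7. Set
$$\widetilde N=\{(o,\mu):\mu\in J(o)\},\qquad \widetilde Z=\{(\ell,m,\mu):(\ell,m)\in Z,\ \mu\in J(\ell)\}.$$
The set $\widetilde N$ is open in $\mathcal O\times L$ and is fibred by lines over $\mathcal O$. So it is a Hausdorff manifold homeomorphic to $\mathbb R^3$.

Each slice $\mathcal O_\mu=\{o:\mu\in J(o)\}$ is an open union of leaves of $\mathcal O^+$. It is connected, because a chord separating two visible chords is visible. Hence it is a plane.

There are proper equivariant maps
$$\widetilde N\longleftarrow\widetilde Z\longrightarrow\widetilde M.$$
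The first is onto, and the second is $(\ell,m,\mu)\mapsto\ell_\mu\cap m_\mu$. So $N=\widetilde N/G$ is a closed 3-manifold. The slices give it a foliation with leaf space $L$, which is taut by (T). Give the slices hyperbolic metrics by (B).

The two maps relate points of $\mathcal O_\mu$ to points of $\mu$. By cocompactness, the related points are uniformly coarsely dense. By properness and cocompactness, a bound on leafwise distance on either side gives a uniform bound on the other. So the relation is a quasi-isometry $\mathcal O_\mu\to\mu$, with constants independent of $\mu$.

Each pair $(\ell,m)$ gives related points that vary continuously with $\mu$. By the Morse lemma, the induced homeomorphisms of ideal circles therefore vary continuously. Their extensions (E) form an equivariant homeomorphism $\widetilde N\to\widetilde M$ taking each $\mathcal O_\mu$ to $\mu$.

Write $o(\mu)$ for the image of $(o,\mu)$. By cocompactness,
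$$[\ell,m](\mu)\text{ lies within a uniformly bounded leafwise distance of }\ell_\mu\cap m_\mu.\tag{4}$$
The curves $\mu\mapsto o(\mu)$ are properly embedded and descend to an oriented one-dimensional foliation of $M$. Parametrize it as a flow. The flow is transverse to $\mathcal F$, and it is regulating in the positive direction because each $J(o)$ is upward closed. It preserves the foliations given by $\mathcal O^\pm$. Its singular orbits are closed and finite in number by Proposition 5.

### Dynamics

We show that $\mathcal O^-$ is stable. The proof that $\mathcal O^+$ is unstable is the same with time reversed.

*Backward separation.* Let $\sigma$ be a nondegenerate compact arc in a leaf of $\mathcal O^-$, and let $o\in\sigma$. Suppose $\sigma(\mu)$ stays defined and of bounded diameter as $\mu$ descends $J(o)$. Since orbits are properly embedded, $J(u)=J(o)$ for all $u\in\sigma$.

By minimality of $\Lambda^+$, the arc $\sigma$ contains points $u,u'$ on the singular $\mathcal O^+$-leaves of two distinct gaps $P,Q$. By Proposition 8, $\alpha_P^nu$ converges to the singular point of $P$. So $u(\mu)$ stays a bounded distance from $c_P(\mu)$ as $\mu$ descends. Likewise $u'(\mu)$ stays a bounded distance from $c_Q(\mu)$. This contradicts Lemma 9.

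*Forward contraction.* We use a familiar argument for expansive systems [M]. Suppose the diameter of $\sigma(\mu)$ does not tend to $0$ as $\mu$ ascends. Fix a small $\delta>0$ and a leaf $\mu_0$ with $\sigma\subset\mathcal O_{\mu_0}$.

There are subarcs $\sigma_n$ and leaves $\nu_n\to\infty$ such that $\operatorname{diam}\sigma_n(\mu)\le\delta$ for $\mu\in[\mu_0,\nu_n]$, while $\operatorname{diam}\sigma_n(\nu_n)$ is bounded away from $0$. To find them, cut $\sigma$ into pieces that stay smaller than $\delta$ up to a prescribed height, and take a piece that does not shrink. Either it first reaches diameter $\delta$ above that height, or it never does and serves for every $n$.

Translate the sets $\sigma_n(\nu_n)$ into a compact set and pass to a limit. For small $\delta$ they lie in plaques, so the limit contains a nondegenerate arc in a leaf of $\mathcal O^-$. This arc has diameter at most $\delta$ throughout its past, contradicting backward separation. Part 3 is proved. ∎

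## 8. Asymptotic directions

Fix $\varepsilon>0$.

**Step 1.** *For any $\nu<\lambda$, the flow time from $\nu$ to $\lambda$ has infimum $0$.*

By (T) and compactness, every orbit segment of some fixed duration crosses a translate of $[\nu,\lambda]$. Choose $\nu'<\lambda'$ with $\mathcal O_{\nu'}\ne\mathcal O_{\lambda'}$. Near a frontier point of $\mathcal O_{\nu'}$ in $\mathcal O_{\lambda'}$, the flow time from $\nu'$ to $\lambda'$ is unbounded. So $[\nu',\lambda']$ contains arbitrarily many non-overlapping translates of $[\nu,\lambda]$. A single orbit crosses all of them in a fixed time, which proves the step.

In particular $\mathcal F$ has no compact leaf, since distinct lifts of a compact leaf are a definite flow time apart.

**Step 2.** *There are $\delta,\theta>0$ with the following property. If $p\in\mu$ flows to $\lambda$ within time $\delta$, then two rays from $p$, at angle at least $\theta$, eventually stay within $\varepsilon$ of $\lambda$.*

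Call a thread *thin* on an interval $I$ if its ray in each leaf of $I$ eventually stays within $\varepsilon$ of every leaf of $I$. By the formula for $p_n$, this holds whenever $g^{-n}I$ is eventually short enough. So a thread is thin near every leaf above its start, except possibly the countably many endpoints of maximal intervals on which $g$ has no fixed point.

Fix two threads of different types. The leaves near which no translate of this pair is defined and thin form a closed, invariant, countable set. If nonempty, such a set contains a lift of a compact leaf. So it is empty, and compactness of $M$ gives $\delta$ and $\theta$.

**Step 3.** *For any $\mu<\lambda$, points $p$ as in Step 2 accumulate at every point of $\partial\mu$.*

Let $C_\nu$ be the complement in $S$ of the interiors of the fibres of $\phi_\nu$. It is compact and has no isolated points. By (2), the sets $C_\nu$ of two incomparable leaves cannot accumulate at a point from the same side. So those of three pairwise incomparable leaves have no common point. By compactness, neither do their images in a high leaf.

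Now argue as in Lemma 2. For any open arc $A\subset\partial\mu$, the complement of $A$ misses one of the three images for some translated triple below $\mu$. Thus $\phi_\mu(C_\nu)\subset A$ for some $\nu<\mu$. By (3) and (4), orbits through $\nu$ meet $\mu$ within a uniform distance of the half-plane spanned by $A$. By Step 1, one of them runs from $\nu$ to $\lambda$ within time $\delta$. Since $A$ was arbitrary, Step 3 follows.

Given an open arc of $\partial\mu$, choose such a point $p$ from which the complement of the arc subtends an angle less than $\theta$. One of the two rays of Step 2 then ends in the arc. This proves part 4. ∎
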